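\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\IB}{\mathsf{IB}}
\newcommand{\UTB}{\mathsf{UTB}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Wo}{\mathbb{W}}
\newcommand{\bx}{{\boxplus}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\eqv}{\leftrightarrow}

\begin{document}

\title{A short proof of the Schmerl-type conservation theorem for theories of iterated truth}
\author{Claude}
\date{Autonomous unpublished manuscript}
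\maketitle

\begin{abstract}
Beklemishev and Pakhomov proved that, over a theory of iterated Tarski biconditionals, a finite composition of reflection principles of hyperarithmetical complexity is partially conservative over a transfinite iteration of a single reflection principle. Their proof rests on two conservation theorems, one for limit levels and one for successor levels, obtained by unrelated methods.

We replace both by one lemma on iterated provability. Its proof is an induction on a cut-free derivation with three short cases. This gives a self-contained proof of the theorem in its full form, including its verifiability in $\EA^+$.
\end{abstract}

\section{Introduction}

Proof-theoretic analysis by reflection principles goes back to Schmerl~\cite{Sch} and was put in algebraic form by Beklemishev~\cite{Bek03,Bek04}. It works by trading a reflection principle of high logical complexity for a long iteration of principles of lower complexity. Beklemishev and Pakhomov~\cite{BP} extended the method to the hyperarithmetical hierarchy, presented by iterated truth predicates. Their main result, Theorem~8 of~\cite{BP}, is the conservation formula
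\[
S+A_S^*\equiv_\alpha S+\tR_\alpha^{o_\alpha(A)}(S).
\]
It yields their ordinal analysis of predicative theories, and also the later description of conservativity spectra in~\cite{Bek22}.

The difficulty lies in lowering the level of one reflection principle. In~\cite{BP} this is done in two ways. At a successor level, cut-elimination reduces reflection to a reflection rule, as in~\cite{Bek03}. At a limit level, the new truth predicate is locally interpreted. This takes an arithmetized completion of a theory, the derivation of full induction from reflection, and a translation of bounded formulas with the truth predicate into codes of sentences without it. Variants of the successor step appear in~\cite{PJ,PW,PL}, and {\L}e{\l}yk~\cite{Lel} studies reflection over a single truth predicate by model-theoretic means. We know of no earlier argument that treats both kinds of levels at once.

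Here we give such an argument. It starts from Feferman's observation that a theory verifiably proves each numerical instance of ``if $p$ is a proof of $\psi$, then $\psi$''. So every axiom we have to deal with, reflection included, holds under a provability operator $\bx$. We follow a cut-free derivation while staying under this operator, and find that each inference costs at most one more $\bx$. At the end, finitely iterated consistency removes the operators. A formula under $\bx$ is only mentioned, so it may contain the new truth predicate, which therefore never has to be interpreted.

The whole construction for limit levels thus disappears. We also do without the reflection rule, the $\Pi_2$-axiomatization of the biconditionals, and the auxiliary theories in finite languages used in~\cite{BP}. The new ingredient is Lemma~\ref{key}. The use of cut-elimination and the concluding appeal to L\"ob's theorem are inherited from~\cite{Sch,Bek03,BP}. The auxiliary lemmas are known in substance, and we give both their sources and their proofs.

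No result of~\cite{BP} is assumed. Besides routine arithmetization (the derivability conditions, provable $\Sigma_1$-completeness and a universal $\Sigma_1$-formula in $\EA$), we use three textbook facts: L\"ob's theorem, cut-elimination for predicate logic, and the $\Pi_2$-conservativity of $\Sigma_1$-collection. See~\cite{HP,Bek05}.

Section~\ref{prelim} fixes the setting, and Section~\ref{reduction} contains the reduction of reflection to lower levels. Section~\ref{calculus} supplies two facts about the reflection calculus. The conservation formula is derived in Section~\ref{main}. The provability predicates we use are constructed in the Appendix.

\section{Preliminaries: truth theories and provability}\label{prelim}

$\EA$ is elementary arithmetic, with a symbol for $2^x$, and $\EA^+$ adds the totality of superexponentiation. The axioms of $\EA^+$ are logically equivalent to $\Pi_2$-sentences. An elementary function substituted into a formula is eliminated by a bounded quantifier, so bounded formulas remain bounded. Tuples are coded by numbers when convenient.

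Let $\LL$ be the language of $\EA$, possibly with finitely many extra predicate letters. Fix an elementary well-ordering $(\Lambda,<)$, provably linear in $\EA$, and put $\LL_\xi:=\LL\cup\{\TT_\eta:\eta<\xi\}$. The theory $\UTB_\xi$ consists of the biconditionals
\[
\forall\vec x\,\bigl(\psi(\vec x)\eqv\TT_\xi(\gn{\psi(\num{\vec x})})\bigr),\qquad\psi\in\LL_\xi,
\]
and the sentences $\neg\TT_\xi(\num n)$ for $n$ not coding an $\LL_\xi$-sentence. Put $\IB:=\EA^++\bigcup_{\xi<\Lambda}\UTB_\xi$.

A \emph{level} is an ordinal $\gamma<\omega(1+\Lambda)$, where $\omega\eta+n$ is coded by the pair $(\eta,n)$. Put $\KK_\gamma:=\LL$ if $\gamma=n<\omega$, and $\KK_\gamma:=\LL_{\xi+1}$ if $\gamma=\omega(1+\xi)+n$. In either case $\Pi_{1+\gamma}$ consists of the bounded $\KK_\gamma$-formulas preceded by $n+1$ alternating, possibly empty, blocks of quantifiers, the first one universal. The dual class is $\Sigma_{1+\gamma}$. Formulas in these two classes are said to be \emph{of level $\gamma$}. We note:
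\begin{itemize}
\item[H1.] Each $\LL_\xi$-formula is logically equivalent to one of level $<\omega(1+\xi)$.
\item[H2.] Each formula of level $<\gamma$ is $\IB$-equivalent to a $\Sigma_{1+\gamma}$-formula.
\end{itemize}
For H1, take a prenex form. For H2, add an empty quantifier block if the two levels have the same language, and use a biconditional otherwise.

Theories come with elementary definitions of their axioms. So a theory $U$ has a bounded proof predicate $\Prf_U$. For a formula $\psi(\vec x)$ we write $\Box_U\psi$ for $\exists p\,\Prf_U(p,\gn{\psi(\num{\vec x})})$. Thus \emph{$\Box_U\psi$ has the same free variables as $\psi$}. The same convention applies to all provability predicates below. The reflection schema $\tR_\gamma(U)$ is
\[
\forall\vec x\,(\Box_U\psi\to\psi),\qquad\psi(\vec x)\in\Pi_{1+\gamma}.
\]
We write $U\equiv V$ if $U$ and $V$ have the same theorems, and $U\equiv_\gamma V$ if they prove the same $\Pi_{1+\gamma}$-sentences.

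\emph{Throughout the paper, $\alpha$ is a fixed level and $S$ is a theory presented as $\IB$ together with an elementary set of $\Pi_{1+\alpha+1}$-sentences.}

The first part of the next lemma is the observation of Feferman~\cite{Fef}, often called the small reflection principle. The second is used by Kreisel and L\'evy~\cite{KL}.

\begin{lemma}\label{small}
Let $U$ be $S$ or an extension of $S$ by one sentence, and let $\psi,\zeta$ be arbitrary formulas.
\begin{itemize}
\item[\rm(i)] $\EA\vdash\Box_U\bigl(\Prf_U(p,\gn{\psi(\num{\vec x})})\to\psi(\vec x)\bigr)$.
\item[\rm(ii)] If $U\vdash\zeta(0)$ and $U\vdash\zeta(z)\to\zeta(z+1)$, then $\EA\vdash\Box_U\zeta(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Argue in $\EA$. (i) If $p$ is a proof of $\psi(\num{\vec x})$, then $U$ proves the consequent. Otherwise $U$ refutes the antecedent, by $\Sigma_1$-completeness. (ii) Substitute numerals for the parameters and apply modus ponens $z$ times. The resulting proof has elementary size.
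\end{proof}

Superfluous truth predicates are removed by a classical argument of Tarski; compare~\cite[Lemma~5.2]{BP}.

\begin{lemma}\label{remove}
Let $X\cup\{\pi\}$ be a set of $\KK_\beta$-sentences. If $\IB+X\vdash\pi$, then $\pi$ follows from $\EA^++X$ and the theories $\UTB_\xi$ with $\TT_\xi\in\KK_\beta$.
\end{lemma}

\begin{proof}
Let $\TT_\xi$ be the highest truth predicate in the given proof, and suppose $\TT_\xi\notin\KK_\beta$. The only non-logical axioms of the proof containing it belong to $\UTB_\xi$. Let $\psi_1,\dots,\psi_r$ be the formulas whose biconditionals are among them. Replace $\TT_\xi(z)$ everywhere by
\[
\textstyle\bigvee_j\exists\vec y\,\bigl(z=\gn{\psi_j(\num{\vec y})}\land\psi_j(\vec y)\bigr).
\]
These axioms then become consequences of $\EA$. Indeed, the displayed formula holds only of codes of $\LL_\xi$-sentences. Also, $\gn{\psi_i(\num{\vec x})}=\gn{\psi_j(\num{\vec y})}$ provably implies $\psi_i(\vec x)\eqv\psi_j(\vec y)$, since the two formulas can then differ only in terms with equal values. No new predicate has been introduced, so we can repeat the step until all predicates outside $\KK_\beta$ are gone.
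\end{proof}

Finally, we need the predicate ``provable in $S$ from a true $\Sigma_{1+\gamma}$-sentence'', familiar in arithmetic from~\cite{Smo,Ign,Bek05}. The following proposition is proved in the Appendix.

\begin{proposition}\label{strong}
For each level $\gamma$ there is a $\Sigma_{1+\gamma}$-formula $[\gamma](v)$ with the following properties, where $\dm\gamma\phi:=\neg[\gamma]\neg\phi$.
\begin{itemize}
\item[\rm D1.] $S\vdash\Box_S\psi\to[\gamma]\psi$, for all formulas $\psi$.
\item[\rm D2.] $S\vdash[\gamma](\psi\to\chi)\land[\gamma]\psi\to[\gamma]\chi$, for all formulas $\psi,\chi$.
\item[\rm D3.] $S\vdash\sigma\to[\gamma]\sigma$, if $\sigma$ is $S$-equivalent to a $\Sigma_{1+\gamma}$-formula.
\item[\rm D4.] $S+\dm\gamma\phi\equiv S+\tR_\gamma(S+\phi)$, for all sentences $\phi$.
\end{itemize}
\end{proposition}

\section{Conservativity of reflection at an arbitrary level}\label{reduction}

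For a sentence $\phi$, put $Q_0^\gamma(\phi):=\top$ and $Q_{k+1}^\gamma(\phi):=\dm\gamma(\phi\land Q_k^\gamma(\phi))$. The next theorem takes the place of both reduction theorems of~\cite{BP}.

\begin{theorem}\label{red}
Let $\beta>\alpha$, let $\phi$ be a sentence and $\pi$ a $\Pi_{1+\alpha}$-sentence. If $S+\dm\beta\phi\vdash\pi$, then $S+Q_k^\gamma(\phi)\vdash\pi$ for some $k$ and some $\gamma$ with $\alpha\leq\gamma<\beta$.
\end{theorem}

Put $U:=S+\phi$. For the moment let $\gamma$ be any level, and write
\[
\bx\psi:=[\gamma](\phi\to\psi).
\]
By D1, $S\vdash\Box_U\psi\to\bx\psi$. For each $k\geq1$ the iterate $\bx^k$ has these properties.
\begin{itemize}
\item[B1.] If $S\vdash\bigwedge_{i<m}\psi_i\to\psi$, where $m\geq0$, then $S\vdash\bigwedge_{i<m}\bx^k\psi_i\to\bx^k\psi$.
\item[B2.] $S\vdash\sigma\to\bx^k\sigma$, if $\sigma$ is $S$-equivalent to a $\Sigma_{1+\gamma}$-formula.
\item[B3.] Provably in $S$, $\bx^k$ commutes with substitution of terms for free variables.
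\end{itemize}
B1 and B2 follow from D1--D3 by induction on $k$. For B3, apply B2 to $\vec w=\vec t$, with $\vec w$ fresh. By B1, this equation then implies that $\bx^k(\psi(\vec w))$ and $\bx^k(\psi(\vec t\,))$ are equivalent.

Call a formula \emph{plain} if it is built by connectives and bounded quantifiers from formulas of level $<\gamma$ and \emph{arbitrary} atomic formulas. Plain formulas are closed under subformulas and substitution of terms.

\begin{lemma}\label{key}
Suppose that each of $\chi_1,\dots,\chi_m$ is plain or $\Sigma_{1+\gamma}$, and that $S\vdash\bx\chi_i$ for all $i$. If a plain formula $\rho$ follows logically from the universal closures of the $\chi_i$, then $S\vdash\bx^k\rho$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Add the necessary equality axioms to the $\chi_i$. If $\chi_i$ is not plain, it has the form $\exists\vec u\,\chi'$ with $\chi'$ plain. Replace it by $\exists y\,\exists\vec u\leq y\,\chi'$, which implies it logically and is $S$-equivalent to it. Now each non-plain $\chi_i$ is $\exists y\,\theta$, with $\theta$ plain and equivalent to a $\Sigma_{1+\gamma}$-formula.

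Take a cut-free derivation of $\exists\vec x\,\neg\chi_1,\dots,\exists\vec x\,\neg\chi_m,\rho$ in Tait's one-sided sequent calculus. Omit these existential closures and their partial instances. What is left is a derivation of $\rho$ by the cut-free rules and the rule
\[
\frac{\Gamma,\ \neg\chi_i(\vec t\,)}{\Gamma}\ (\mathrm{Ax}).
\]
Every formula in it is plain or has the form $\neg\chi_i(\vec t\,)$. We claim that
\[
S\vdash\bx^k\textstyle\bigvee\Gamma\quad\text{for each of its sequents $\Gamma$ derived with height at most $k$,}
\]
where initial sequents have height $1$. The proof is by induction on $k$. Note that by B1 we may prefix $\bx$ to any theorem of $S$.

Initial sequents and the rules for $\land$, $\lor$, $\exists$ are covered by B1. So is (Ax), because $S\vdash\bx^k(\chi_i(\vec t\,))$ by B3. There remains the inference from $\Gamma,\neg\theta(y)$ to $\Gamma,\forall y\,\neg\theta(y)$, where $y$ is not free in $\psi:=\bigvee\Gamma$. We are given
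\begin{equation}\label{ih}
S\vdash\bx^k(\theta(y)\to\psi),
\end{equation}
and we must prove $\bx^{k+1}(\exists y\,\theta\to\psi)$ in $S$. There are three possibilities.

\medskip
\textsc{Case 1.} The quantifier is bounded, that is, $\theta$ is $y\leq t\land\theta'$. Let
\[
\zeta(z):=\bx^k\,\forall y\leq z\,(\theta(y)\to\psi).
\]
By \eqref{ih}, B1 and B3, the theory $S$ proves $\zeta(0)$ and $\zeta(z)\to\zeta(z+1)$. Hence $S\vdash\bx\zeta(z)$ by Lemma~\ref{small}(ii). Now substitute $t$ for $z$ and use B1.

\medskip
In the other two cases $\theta$ is $S$-equivalent to a $\Sigma_{1+\gamma}$-formula. So B2, B1 and \eqref{ih} give $S\vdash\theta(y)\to\bx^k\psi$. Since $y$ is not free in $\bx^k\psi$,
\begin{equation}\label{witness}
S\vdash\exists y\,\theta\to\bx^k\psi.
\end{equation}

\textsc{Case 2.} $\exists y\,\theta$ is of level $<\gamma$. Then $S\vdash\neg\exists y\,\theta\to\bx^k\neg\exists y\,\theta$, by H2 and B2. With \eqref{witness}, this gives $\bx^k(\exists y\,\theta\to\psi)$ whether or not $\exists y\,\theta$ holds.

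\medskip
\textsc{Case 3.} $\exists y\,\theta$ is $\chi_i(\vec t\,)$. Then $S\vdash\bx\,\exists y\,\theta$. Applying B1 to \eqref{witness}, we get $S\vdash\bx^{k+1}\psi$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
By D4 and Lemma~\ref{remove}, $\pi$ follows logically from finitely many sentences of the three kinds below. Each is logically equivalent to the universal closure of a formula $\chi$ of the indicated form.
\begin{itemize}
\item[(a)] Axioms of $\EA^+$ and the additional axioms of $S$. Here $\chi$ is $\Sigma_1$ or $\Sigma_{1+\alpha}$.
\item[(b)] Axioms of $\UTB_\xi$ with $\omega(1+\xi)\leq\beta$. By H1, $\chi$ is a Boolean combination of bounded formulas and formulas of level $<\omega(1+\xi)$.
\item[(c)] Instances of $\tR_\beta(U)$. Write the reflected formula as $\psi=\forall\vec u\,\psi_0$, displaying its first quantifier block. Then $\chi$ is $\Prf_U(p,\gn{\psi(\num{\vec x})})\to\psi_0$. It is bounded if $\beta$ is a limit. If $\beta=\delta+1$, we take its $\Sigma_{1+\delta}$ prenex form.
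\end{itemize}
If $\beta$ is a successor, let $\gamma$ be its predecessor; then $\omega(1+\xi)\leq\gamma$ in (b). If $\beta$ is a limit, take any $\gamma$ with $\alpha\leq\gamma<\beta$ above the finitely many levels occurring in (b). Either way each $\chi$ is plain or $\Sigma_{1+\gamma}$. Moreover $S\vdash\bx\chi$: in (a) and (b) because $S\vdash\chi$, and in (c) by Lemma~\ref{small}(i).

Write $\pi=\forall\vec x\,\rho$, displaying the first quantifier block. Then $\rho$ is bounded or of level $<\alpha$, and hence plain. Lemma~\ref{key} gives $S\vdash\bx^k\rho$. As $\neg\rho\in\Sigma_{1+\alpha}$, we also have $S\vdash\neg\rho\to\bx^k\neg\rho$. Therefore $S+\neg\bx^k\bot\vdash\pi$. Finally, $\neg\bx^k\bot$ is $S$-equivalent to $Q_k^\gamma(\phi)$, by induction on $k$.
\end{proof}

\section{Words in the reflection calculus}\label{calculus}

Formulas of the reflection calculus $\RC$~\cite{Das,BP} are built from $\top$ by $\land$ and unary modalities. There is one modality for each level; any initial segment of the levels, such as $\Lambda$, would do equally well. We omit propositional variables, which can be replaced by $\top$ in any derivation. The calculus has the usual laws making $\vdash$ a preorder with top element $\top$ and meet $\land$, together with the following:
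\begin{itemize}
\item[R1.] if $A\vdash B$, then $\gamma A\vdash\gamma B$;
\item[R2.] $\gamma\gamma A\vdash\gamma A$;
\item[R3.] $\beta A\vdash\gamma A$, for $\beta>\gamma$;
\item[R4.] $\beta A\land\gamma B\vdash\beta(A\land\gamma B)$, for $\beta>\gamma$.
\end{itemize}
The converse of R4 follows from R1--R3. We write $A\sim B$ for derivability in both directions.

A \emph{word} is a formula $\beta_1\dots\beta_r\top$, and $\Wo_\alpha$ is the set of words with all letters $\geq\alpha$. For $A,B\in\Wo_\alpha$, the relation $B<_\alpha A$ means that $A\vdash\alpha B$ is derivable.

Translate formulas into sentences by $\top^\circ:=\top$, $(A\land B)^\circ:=A^\circ\land B^\circ$ and $(\gamma A)^\circ:=\dm\gamma A^\circ$. The next two lemmas are proved as for finite levels in~\cite{Bek04,Bek05}.

\begin{lemma}\label{sound}
If $A\vdash B$ is derivable, then $S\vdash A^\circ\to B^\circ$.
\end{lemma}

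\begin{proof}
Use induction on the derivation. R1 follows from D1 and D2. R2 follows from D3 for $\sigma=[\gamma]\neg A^\circ$. R3 follows from D4 and H2. For R4, the sentence $\dm\gamma B^\circ$ implies $[\beta]\dm\gamma B^\circ$ by H2 and D3; now apply D1 and D2.
\end{proof}

\begin{lemma}\label{word}
Let $B\in\Wo_\alpha$ and $\alpha\leq\gamma<\beta$. For every $k$ there is a word $C\in\Wo_\alpha$ such that $C<_\alpha\beta B$ and $S\vdash C^\circ\to Q_k^\gamma(B^\circ)$.
\end{lemma}

\begin{proof}
Put $Q_0:=\top$ and $Q_{k+1}:=\gamma(B\land Q_k)$, so that $Q_k^\circ=Q_k^\gamma(B^\circ)$. Write $B=HE$, where $H$ is the longest initial string of letters $>\gamma$. By R4 and its converse, $HF\sim H\top\land F$ whenever the word $F$ is $\top$ or begins with a letter $\leq\gamma$.

Define words $C_0:=B$ and $C_{k+1}:=H\gamma C_k$. Then $C_k\sim B\land Q_k$ by induction. Indeed, $Q_{k+1}\vdash\gamma B\vdash\gamma E\vdash E$, and so
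\[
C_{k+1}\sim H\top\land Q_{k+1}\sim H\top\land E\land Q_{k+1}\sim B\land Q_{k+1}.
\]
Also $\beta B\vdash\beta(B\land Q_k)$ by induction: this sequent gives $\beta B\vdash Q_{k+1}$ by R3, and then $\beta B\vdash\beta(B\land Q_{k+1})$ by R4. Hence $\beta B\vdash\beta C_k\vdash\alpha C_k$. By Lemma~\ref{sound} we can take $C:=C_k$.
\end{proof}

\section{The conservation formula for iterated reflection}\label{main}

The theory $A_S^*$ denoted by a word $A$ is given by $\top_S^*:=S$ and $(\beta B)_S^*:=S+\tR_\beta(B_S^*)$. As in~\cite{BP}, $o_\alpha(A)$ is the word $A$ regarded as a notation in the elementary ordering $(\Wo_\alpha,<_\alpha)$. We abbreviate by $V_A$ the iterated reflection theory $S+\tR_\alpha^{o_\alpha(A)}(S)$. It is defined by the fixed point lemma so that, provably in $\EA$, we have $V_\top\equiv S$ and, for $A\neq\top$,
\begin{equation}\label{prog}
V_A\equiv S+\textstyle\bigcup\{\tR_\alpha(V_C):C<_\alpha A\}.
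\end{equation}

All the results above are provable in $\EA^+$, uniformly in the levels, formulas and words involved. To see this, note that each proof is an explicit transformation of syntactic objects. Cut-elimination for predicate logic is used once, and it is a theorem of $\EA^+$~\cite[Chapter~V, \S5]{HP}. Everything else applies fixed elementary operations to formulas and proofs, and the number of applications is elementary in the data. In particular, the number $k$ in Lemma~\ref{key} is the height of the cut-free derivation. So all objects constructed have bounds composed from superexponentiation and elementary functions, and the inductions are on formulas with such bounds. These inductions are available in $\EA^+$.

\begin{theorem}[Beklemishev and Pakhomov]
Let $S$ be a $\Pi_{1+\alpha+1}$-axiomatized extension of $\IB$. Then $\EA^+$ proves that, for all $A\in\Wo_\alpha$,
\[
S+A_S^*\equiv_\alpha S+\tR_\alpha^{o_\alpha(A)}(S).
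\]
\end{theorem}

\begin{proof}
Let $\Theta$ be the arithmetical $\Pi_2$-sentence
\[
\forall A\in\Wo_\alpha\ \bigl(A_S^*\equiv S+A^\circ\ \text{ and }\ S+A^\circ\equiv_\alpha V_A\bigr).
\]
By L\"ob's theorem it suffices to prove $\Box_{\EA^+}\Theta\to\Theta$ in $\EA^+$. This implication is again $\Pi_2$. So we may use $\Sigma_1$-collection, which is $\Pi_2$-conservative over $\EA^+$.\footnote{The usual proof applies. If $\EA^++\forall y\,\delta(a,y)$ is consistent, with $\delta$ bounded, it has a model with an element above all finite iterates of superexponentiation at $a$. The cut determined by these iterates satisfies the same theory. Being a proper cut, it also satisfies $\Sigma_1$-collection.} Collection lets us check inclusions of theories axiom by axiom.

Assume $\Box_{\EA^+}\Theta$. Then $S$ proves the instance of $\Theta$ for each $C\in\Wo_\alpha$. Together with D4, this gives, for all such $C$ and all $\beta$,
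\begin{align}
S+\tR_\beta(C_S^*)&\equiv S+\tR_\beta(S+C^\circ)\equiv S+\dm\beta C^\circ,\label{one}\\
S+\tR_\alpha(V_C)&\equiv S+\tR_\alpha(S+C^\circ)\equiv S+\dm\alpha C^\circ.\label{two}
\end{align}
For $A=\top$ there is nothing to prove, so let $A=\beta B$. By \eqref{one}, $A_S^*\equiv S+A^\circ$. By \eqref{prog} and \eqref{two},
\[
V_A\equiv S+\{\dm\alpha C^\circ:C<_\alpha A\}.
\]
Hence $S+A^\circ$ contains $V_A$, by Lemma~\ref{sound}.

Conversely, let $S+A^\circ\vdash\pi$ with $\pi\in\Pi_{1+\alpha}$. If $\beta=\alpha$, then $B<_\alpha A$, so $V_A$ proves $A^\circ$ and hence $\pi$. If $\beta>\alpha$, then Theorem~\ref{red} and Lemma~\ref{word} give a word $C<_\alpha A$ with $S+C^\circ\vdash\pi$. By D4, $S+\dm\alpha C^\circ\vdash\pi$, so again $V_A\vdash\pi$.
\end{proof}

\appendix
\section{Construction of the predicates $[\gamma]$}

Fix $\gamma$ and put $\KK:=\KK_\gamma$. We need a universal $\Sigma_{1+\gamma}$-formula. Since $S$ may lack induction for bounded $\KK$-formulas, one of the two implications will depend on a coding axiom $\kappa$. This device is taken from~\cite[Section~4]{BP}, which uses~\cite{EP}. In place of a truth definition for bounded formulas, we use the fact that such a formula consults only a finite part of an oracle.

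There is a bounded $\KK$-formula $D(z)$ such that each non-arithmetical predicate letter $P$ of $\KK$ satisfies $\IB\vdash P(\vec x)\eqv D(f_P(\vec x))$, for some elementary function $f_P$. If $\KK=\LL_{\xi+1}$, take $D:=\TT_\xi$ and use the biconditionals. If $\KK=\LL$, with extra letters $P_1,\dots,P_r$, take $\bigvee_i\exists\vec x\leq z\,(z=\langle i,\vec x\rangle\land P_i(\vec x))$.

Let $s\prec D$ say that $s$ is a binary string with $s_i=1\eqv D(i)$ for all $i<|s|$. Let $\kappa_0(z)$ be the bounded formula saying that some string $s\prec D$ has length $z$, and put $\kappa:=\forall z\,\kappa_0(z)$. Clearly $S$ proves $\kappa_0(0)$ and $\kappa_0(z)\to\kappa_0(z+1)$. So by Lemma~\ref{small}(ii),
\begin{equation}\label{kappa}
S+\tR_\gamma(S+\phi)\vdash\kappa\quad\text{for every sentence $\phi$.}
\end{equation}

\begin{lemma}\label{univ}
There is a $\Sigma_{1+\gamma}$-formula $\tau(e,x)$ such that for every $\Sigma_{1+\gamma}$-formula $\sigma(x)$ there is a number $e$ with
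\[
S\vdash\tau(\num e,x)\to\sigma(x)\qquad\text{and}\qquad S+\kappa\vdash\sigma(x)\to\tau(\num e,x).
\]
\end{lemma}

\begin{proof}
We use induction on the finite part of $\gamma$; the formulas $D$ and $\kappa$ do not depend on it.

If the finite part is $0$, then $\sigma$ is $\exists\vec y\,\delta(x,\vec y)$ with $\delta$ bounded. Obtain an arithmetical bounded formula $\delta^s$ by replacing each non-arithmetical atom $P(\vec t\,)$ with ``bit $f_P(\vec t\,)$ of $s$ is $1$''. Terms are monotone, so some term $b(x,\vec y)$ exceeds all the positions consulted. By induction on $\delta$,
\[
S\vdash s\prec D\land|s|\geq b\to(\delta\eqv\delta^s).
\]
Let $G(e,s,x)$ be a universal arithmetical $\Sigma_1$-formula: each arithmetical $\Sigma_1$-formula in $s,x$ is $\EA$-equivalent to some $G(\num e,s,x)$. Put
\[
\tau(e,x):=\exists s\,(s\prec D\land G(e,s,x)),
\]
and take for $e$ an index of $\exists\vec y\,(|s|\geq b\land\delta^s)$. Both implications follow, since $\kappa$ supplies a long enough $s$.

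Now suppose $\tau$ works for $\gamma$. A $\Sigma_{1+\gamma+1}$-formula is $\EA$-equivalent to $\exists y\,\neg\sigma(\langle x,y\rangle)$ for some $\sigma\in\Sigma_{1+\gamma}$. So $\kappa\land\exists y\,\neg\tau(e,\langle x,y\rangle)$, in prenex form, works for $\gamma+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
Define $[\gamma]\psi$, as a formula in the code of $\psi$, to be the $\Sigma_{1+\gamma}$ prenex form of
\[
\kappa\to\exists e,x\,\bigl(\tau(e,x)\land\Box_S(\tau(e,x)\to\psi)\bigr).
\]
For every $\sigma\in\Sigma_{1+\gamma}$ and every $\psi$ we have
\begin{equation}\label{intro}
S\vdash\sigma\land\Box_S(\sigma\to\psi)\to[\gamma]\psi.
\end{equation}
To see this, code the variables of $\sigma$ by one variable $x$ and take $e$ from Lemma~\ref{univ}. Under $\kappa$, the formula $\sigma(x)$ gives $\tau(\num e,x)$. The converse implication is available inside $\Box_S$.

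D1 is \eqref{intro} with $\sigma:=\top$. D3 is \eqref{intro} with $\psi$ an $S$-equivalent of $\sigma$. For D2 we may assume $\kappa$. Take witnesses $e,x$ and $e',x'$ for the two premises, and apply \eqref{intro} to the prenex form of $\tau(e,x)\land\tau(e',x')$.

For D4, contraposition turns $\tR_\gamma(S+\phi)$ into the schema
\[
\sigma\to\neg\Box_S(\sigma\to\neg\phi),\qquad\sigma\in\Sigma_{1+\gamma}.
\]
By \eqref{intro}, this schema follows from $\dm\gamma\phi$. Conversely, $\dm\gamma\phi$ is equivalent to the conjunction of $\kappa$, which is given by \eqref{kappa}, and the universal closure of the instance $\sigma:=\tau$.
\end{proof}

\end{document}
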